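# The Teleman–Woodward theorem without the Narasimhan–Seshadri correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teleman and Woodward described products of conjugacy classes in a compact simply connected Lie group by inequalities indexed by Gromov–Witten invariants equal to one. We give a short direct proof. The inequalities follow from Liouville's theorem. Their sufficiency follows from a second-derivative computation, which is the formula for the area of a polygon, and from the contraction principle. We use no gauge theory, moduli spaces, Harder–Narasimhan reductions or convexity theorem.

## 1. Introduction

Let $K$ be a compact, connected, simply connected simple Lie group with complexification $G$. Let $T\subset G$ be the complexification of a maximal torus of $K$, let $B\supset T$ be a Borel subgroup, and let $W$ be the Weyl group. Write $\mathfrak t$ for the real span of the coroots and $e(\mu)=\exp(2\pi i\mu)$. The alcove
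$$\mathfrak A=\{\mu\in\mathfrak t:\ 0\le\alpha(\mu)\le1\text{ for all roots }\alpha>0\}$$
parametrizes the conjugacy classes $\mathcal C_\mu\ni e(\mu)$ of $K$. Consider the compact set
$$\Delta=\{(\mu_1,\dots,\mu_b)\in\mathfrak A^b:\ 1\in\mathcal C_{\mu_1}\cdots\mathcal C_{\mu_b}\}.$$

A *datum* $\tau=(P;w_1,\dots,w_b;d)$ consists of a maximal parabolic subgroup $P\supset B$, elements $w_j\in W/W_P$ and an integer $d$. With $\omega=\omega_P$ the corresponding fundamental weight, put
$$\ell_\tau(\mu)=\sum_{j=1}^b\langle w_j\omega,\mu_j\rangle-d .$$

Fix distinct points $x_1,\dots,x_b\in\mathbb P^1$, and let $Y_w=\overline{BwP/P}$. The Gromov–Witten invariant $n_\tau=n_d(w_1,\dots,w_b)$ is the number of holomorphic maps $\varphi:\mathbb P^1\to G/P$ of degree $d$ with
$$\varphi(x_j)\in g_jY_{w_j}\qquad(j=1,\dots,b),\tag{1}$$
for general $(g_j)\in G^b$. It is defined to be $0$ if this number is infinite. Clearly $n_\tau\neq0$ implies $d\ge0$. All we use about general tuples is that they are dense.

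**Theorem** (Teleman–Woodward [TW, Theorem 1.1]). *The set $\Delta$ consists of the $\mu\in\mathfrak A^b$ such that $\ell_\tau(\mu)\le0$ for all data $\tau$ with $n_\tau=1$. More precisely:*

**(a)** *If $n_\tau\ne0$, then $\ell_\tau\le0$ on $\Delta$.*

**(b)** *If $\nu\in\mathfrak A^b\setminus\Delta$, there is a datum $\tau$ with $n_\tau=1$ and $\ell_\tau(\nu)>0$.*

### Previous work

The theorem is due to Biswas [Bi] for $SU(2)$, and to Agnihotri–Woodward [AW] and Belkale [Be] for $SU(n)$. The reduction to $n_\tau=1$ is Belkale's. These proofs rest on the Mehta–Seshadri theorem [MS]. The proof for general $K$ in [TW] uses:

- an equivalence between parabolic bundles and equivariant bundles on ramified covers;
- canonical (Harder–Narasimhan) reductions of such bundles;
- a Narasimhan–Seshadri correspondence, obtained from convergence of the Yang–Mills flow;
- the convexity theorem of Meinrenken–Woodward [MW].

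Belkale–Kumar [BK] and Ressayre [Re] shortened the list of inequalities, and [BK] proves that the shorter list is irredundant. Both still depend on the correspondence. Entov [En] gave a different proof of (a) for $SU(n)$, using pseudoholomorphic curves. I know of no earlier proof of (b) for general $K$ that avoids the correspondence.

### What is new

The statement is that of [TW]; the proof is new. It needs none of the four ingredients above, and convexity of $\Delta$ is a consequence.

The hard step in the earlier proofs is to produce a unitary representation from a semistable bundle. We never take this step. We start instead from a representation lying over a general boundary point of $\Delta$, which exists by compactness. It is reducible, so it supplies one solution of a twisted form of problem (1). Since the boundary cannot be crossed, this solution is unobstructed (Lemma 4). It therefore persists when the problem is deformed to (1), and the equality case in the proof of (a) shows that there is no other solution (Lemma 5).

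Several ideas have precedents. The bundle $E$ in §3 is the usual extension of a flat bundle, as in [MS]. Lemma 1 is known [Ra], and Lemma 2 is a version of the easy fact that unitary bundles are semistable. Walls of reducible representations are familiar; see Falbel–Wentworth [FW]. Vergne–Walter [VW] use Hessians to find facets of additive moment cones, and Paradan [Pa] passes from such infinitesimal conditions to multiplicity one for Kähler manifolds. The sheaf $N$ in §6 is the transversality sheaf of [BK]. The view of the Hermitian form on twisted cohomology as an area comes from Deligne–Mostow [DM] and Thurston [Th]. No result from these papers is assumed.

## 2. Standard facts

Besides textbook analysis and Serre duality on $\mathbb P^1$, we use the following facts. Regard $\mathfrak t^*$ as a subset of $\mathfrak g^*$, by extending linear forms by zero on the root spaces. Let $L\supset T$ be the Levi subgroup of $P$, let $\mathfrak u$ be the nilradical of its Lie algebra $\mathfrak p=\operatorname{Lie}P$, and let $\mathfrak u^-$ be the opposite nilradical.

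**(F1)** The map $(a,\mu)\mapsto a\,e(\mu)a^{-1}$ is a diffeomorphism from $K/(K\cap T)\times\mathfrak A^\circ$ onto the dense open set $K^{\rm reg}$ of regular elements. Let $\kappa:K^{\rm reg}\to\mathfrak A^\circ$ be the resulting projection. For $k=a\,e(\mu)a^{-1}\in K^{\rm reg}$, $\chi\in\mathfrak t^*$ and small $X,X'\in\mathfrak k$,
$$2\pi i\,\langle\chi,\kappa(e^Xke^{X'})-\mu\rangle=\langle a\chi,X+X'\rangle+O(|X|^2+|X'|^2).\tag{2}$$
Indeed, we may take $a=1$. The formula is then clear in the torus directions, and the root directions are tangent to the conjugacy class.

**(F2)** Let $V$ be the irreducible module of highest weight $\omega$, with a $K$-invariant Hermitian norm and a highest weight vector $v_\omega$. Then $G/P\subset\mathbb P(V)$ is the orbit of $o=[v_\omega]$. This embedding preserves degrees of curves, and the punctured cone over $G/P$ is the single orbit $Gv_\omega$.

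The stabilizers in $K$ of $o$ and of $\omega\in\mathfrak g^*$ both equal $K\cap L$. For $\mu\in\mathfrak A^\circ$, the fixed points of $e(\mu)$ in $G/P$ are the points $wo$ with $w\in W/W_P$.

**(F3)** The map $\eta\mapsto\exp(\eta)wo$ is an open embedding $w\mathfrak u^-\to G/P$. In this chart $Y_w$ is the linear subspace $\mathfrak b\cap w\mathfrak u^-$.

**(F4)** (Grothendieck [Gr].) Every holomorphic principal $G$-bundle on $\mathbb P^1$ reduces to $T$. In any affine coordinate $\zeta$ it is therefore given by a transition function $\zeta^\lambda$, with $\lambda$ in the coroot lattice.

## 3. A bundle and its regluings

Conjugacy classes commute as sets, so we are free to renumber the indices. Choose a coordinate $z$ and a numbering such that $x_j\in\mathbb C$ and $\operatorname{Im}x_{j+1}>\operatorname{Im}x_j+6$. Put
$$z_j=z-x_j,\qquad D_j=\{|z_j|<3\},\qquad \Sigma=\mathbb P^1\setminus\{x_1,\dots,x_b\}.$$
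Let $S$ be the plane slit along the rays $\rho_j=x_j+\mathbb R_{\ge0}$. It is simply connected. On $S$ we define powers of $z_j$ by taking $0<\arg z_j<2\pi$. Superscripts $+$ and $-$ denote boundary values on the upper and lower banks of a ray.

Let $\mu\in\Delta$, and choose
$$k_j=a_j\,e(\mu_j)\,a_j^{-1},\qquad a_j\in K,\qquad k_1\cdots k_b=1 .$$
Gluing $S\times G$ across each $\rho_j$ by $k_j$ gives a flat bundle. It extends over $\infty$, and so to all of $\Sigma$, because $k_1\cdots k_b=1$. If $G$ acts on $M$, we write a section of the associated flat bundle as a function $f_0:S\to M$ with
$$f_0^-=k_jf_0^+\quad\text{on }\rho_j.$$

A *regluing* is a tuple $\gamma$ of holomorphic maps $\gamma_j:D_j\setminus\{x_j\}\to G$. We give regluings the topology of locally uniform convergence. Attach the trivial bundles $D_j\times G$ to the flat bundle to form a holomorphic $G$-bundle $E^\gamma$ on $\mathbb P^1$, as follows. A section of $E^\gamma(M)$ consists of a holomorphic section $f_0$ over $\Sigma$ and holomorphic maps $f_j:D_j\to M$ such that
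$$f_j=\gamma_j\,z_j^{-\mu_j}a_j^{-1}f_0 .\tag{3}$$
The right side is single valued, since the jumps of $z_j^{-\mu_j}$ and $a_j^{-1}f_0$ cancel. We write $E$ for the bundle with $\gamma=1$.

Now fix a datum $\tau$, and put $m_j=\langle w_j\omega,\mu_j\rangle$. A *solution for $\gamma$* is a section $f$ of $E^\gamma(G/P)$ such that $f_j(x_j)\in Y_{w_j}$ for all $j$ and the line subbundle of $E^\gamma(V)$ defined by $f$ has degree $-d$.

**Lemma 1.** *There are regluings $\gamma$ arbitrarily close to $1$ whose solutions are in bijection with the degree $d$ maps satisfying (1), for a general tuple $(g_j)$.*

*Proof.* Put $\zeta=z_1$. In a given open neighbourhood of $1$, choose $\gamma$ so that the cocharacter $\lambda$ of $E^\gamma$ in (F4) has the least possible length. We claim that $\lambda=0$.

Suppose not. Then $\alpha(\lambda)\le-2$ for some root $\alpha$. Otherwise the dominant conjugate of $\lambda$ would be a nonzero point of $\mathfrak A$ representing the identity. Let $u_{\pm\alpha}$ be the root subgroups and $\dot s_\alpha$ the standard lift of the reflection. The $SL_2$ identity
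$$u_\alpha(c)=u_{-\alpha}(1/c)\,\dot s_\alpha\,c^{-\alpha^\vee}u_{-\alpha}(1/c)$$
gives, for $t\neq0$,
$$u_\alpha(t/\zeta)\,\zeta^\lambda=\Big[u_{-\alpha}(\zeta/t)\,\dot s_\alpha\,t^{-\alpha^\vee}\Big]\;\zeta^{\lambda+\alpha^\vee}\;\Big[u_{-\alpha}\big(\zeta^{1+\alpha(\lambda)}/t\big)\Big].$$
The first bracket is holomorphic for $\zeta\ne\infty$ and the second for $\zeta\ne0$. So this transition function defines the bundle with cocharacter $\lambda+\alpha^\vee$, and
$$|\lambda+\alpha^\vee|^2=|\lambda|^2+(1+\alpha(\lambda))\,|\alpha^\vee|^2<|\lambda|^2 .$$
This bundle is obtained by replacing $\gamma_1$ with $h^{-1}u_\alpha(t/\zeta)h\gamma_1$, where $h:D_1\to G$ passes from the trivialization in (3) to that in (F4). For small $t$ this contradicts minimality.

Thus $E^\gamma$ is trivial. Sections of $E^\gamma(G/P)$ become maps $\varphi:\mathbb P^1\to G/P$, with $\varphi(x_j)=g_jf_j(x_j)$ for certain fixed $g_j\in G$. Replacing $\gamma_j$ by $c_j\gamma_j$, with constants $c_j\in G$ near $1$, replaces $g_j$ by $g_jc_j^{-1}$. So we can make $(g_j)$ general. ∎

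## 4. The inequalities

A solution can be written as $f=[s]$, where $s$ is a meromorphic section of $E^\gamma(V)$ with divisor $-d\cdot\infty$. In other words, $z_1^{-d}s_0$ on $\Sigma$ and each $s_j$ on $D_j$ are holomorphic and nowhere zero. We call $s$ a *lift* of $f$. Convergence of lifts will mean locally uniform convergence of $z_1^{-d}s_0$ and of the $s_j$.

**Lemma 2.** *Suppose $\ell_\tau(\mu)\ge0$. Let $\gamma^n\to1$, and let $f^n$ be a solution for $\gamma^n$. Then $\ell_\tau(\mu)=0$. Moreover, along a subsequence, suitable lifts of the $f^n$ converge to a meromorphic section $s$ of $E(V)$ of the form*
$$s_0=\Big(\prod_jz_j^{m_j}\Big)v,\qquad [v]\in G/P,\qquad k_jv=e^{2\pi im_j}v,\tag{4}$$
*where $v$ is a constant nonzero vector.*

*Proof.* *The limit.* Scale the lifts $s^n$ so that $|z_1^{-d}s^n_0|$ has maximum $1$ on the compact set $\mathbb P^1\setminus\bigcup_j\{|z_j|<1\}$. By (3) and the maximum principle, the $s^n_j$ are locally uniformly bounded on $D_j$. By (3) again, the $z_1^{-d}s_0^n$ are locally uniformly bounded on $\Sigma$. Montel's theorem gives a subsequence with a limit $s\ne0$. It satisfies (3) with $\gamma=1$, and takes values in the closed cone over $G/P$.

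*Behaviour at $x_j$.* We claim that for each $n$,
$$|z_j^{\mu_j}s_j^n|=O(|z_j|^{m_j})\qquad(z\to x_j).\tag{5}$$
The punctured cone is a $G$-orbit, so near $x_j$ we can write $s^n_j(z)=\exp(z_jX(z))\,s^n_j(x_j)$ with $X$ holomorphic and $\mathfrak g$-valued. Then
$$z_j^{\mu_j}s^n_j(z)=\exp\big(z_j\operatorname{Ad}(z_j^{\mu_j})X(z)\big)\cdot z_j^{\mu_j}s^n_j(x_j).$$
The first factor is bounded, because $\alpha(\mu_j)\ge-1$ for every root $\alpha$. For the second, consider the sum of the weight spaces $V_\chi$ with $\langle\chi,\mu_j\rangle\ge m_j$. It is $B$-stable and contains the line $w_jo$, so it contains the cone over $Y_{w_j}$, and hence $s_j^n(x_j)$. This proves (5).

Condition (5) says that the $V_\chi$-component of $s^n_j$ vanishes at $x_j$ to order at least $m_j-\langle\chi,\mu_j\rangle$, for every $\chi$. It therefore passes to the limit, and gives $|s_0|=O(|z_j|^{m_j})$.

*Liouville's theorem.* Put $v(z)=s_0(z)\prod_jz_j^{-m_j}$. This function is holomorphic on $S$, with unitary jumps $v^-=e^{-2\pi im_j}k_jv^+$. So $|v|^2$ is a smooth subharmonic function on $\mathbb C\setminus\{x_1,\dots,x_b\}$, with Laplacian $4|v'|^2$. It is bounded near each $x_j$. It is also bounded near infinity, where $|v|=O(|z|^{-\ell_\tau(\mu)})$.

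A bounded subharmonic function on the plane minus a finite set is constant. Hence $v'=0$, and $v$ is a nonzero constant. This gives (4) and forces $\ell_\tau(\mu)=0$. ∎

**Proof of (a).** Let $\mu\in\Delta$ and $n_\tau\neq0$. Lemma 1 gives regluings $\gamma^n\to1$ that have solutions. By Lemma 2, $\ell_\tau(\mu)>0$ is impossible. ∎

## 5. Walls

Part (b) is immediate for $b\le2$. For $b=1$, the data $(P;1;0)$ have invariant $1$, and their inequalities force $\mu_1=0$. For $b=2$, let $w_0$ be the longest element of $W$. The data $(P;w,w_0w;0)$ have invariant $1$ by Poincaré duality. Their inequalities force $\mu_1=-w_0\mu_2$, that is, $\mathcal C_{\mu_1}=\mathcal C_{\mu_2}^{-1}$. From now on $b\ge3$.

A *wall* is a hyperplane $\{\ell_\tau=0\}\subset\mathfrak t^b$, where $\tau$ is any datum. Only finitely many walls meet $\mathfrak A^b$. Let
$$R=\{k\in(K^{\rm reg})^b:k_1\cdots k_b=1\},\qquad \Phi(k)=(\kappa(k_1),\dots,\kappa(k_b)).$$
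Then $R$ is an open subset of a copy of $K^{b-1}$, and $\Phi(R)=\Delta\cap(\mathfrak A^\circ)^b$. For $k\in R$ we write $\mu=\Phi(k)$ and $k_j=a_je(\mu_j)a_j^{-1}$ as before. We say that $k$ is *adapted* to $\tau$ if
$$a_jw_jo=o\ \text{ for all }j,\qquad\text{and}\qquad \ell_\tau(\mu)=0 .$$

**Lemma 3.** *Let $k$ be a critical point of $\Phi$. There are data $\tau_+,\tau_-$ with $\ell_{\tau_-}=-\ell_{\tau_+}$ such that, for each sign, some simultaneous conjugate of $k$ is adapted to $\tau_\pm$. In particular, all critical values lie on walls. Moreover, $\Delta$ has nonempty interior.*

*Proof.* Let $(\chi_j)\in(\mathfrak t^*)^b$ be nonzero and annihilate the image of the differential at $k$. Apply (2) to the variation
$$(k_j,k_{j+1})\mapsto(k_je^X,e^{-X}k_{j+1}).$$
It gives $a_j\chi_j=a_{j+1}\chi_{j+1}$. This common value is nonzero and is fixed by every $k_j$.

The stabilizer of a nonzero dominant element of $\mathfrak t^*$ fixes each fundamental weight occurring in it. So the $k_j$ all fix some $K$-conjugate $\xi$ of a fundamental weight $\omega$. After conjugating $k$ we may assume $\xi=\omega$. By (F2), the $k_j$ then fix $o$, and $a_j^{-1}o=w_jo$ for some $w_j$. Thus $k_j$ multiplies $v_\omega$ by $e^{2\pi i\langle w_j\omega,\mu_j\rangle}$. Since $k_1\cdots k_b=1$, the number $d=\sum_j\langle w_j\omega,\mu_j\rangle$ is an integer. This defines $\tau_+$.

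The function $\ell_{\tau_+}$ vanishes at $\mu$ and has linear part $(a_j^{-1}\xi)_j$. The element $-\xi$ is also conjugate to a fundamental weight, and the same construction applied to it gives $\tau_-$.

For the last assertion, fix a regular $k_1$. It has finitely many fixed points in each $G/P$. For $(k_2,\dots,k_{b-1})$ in a dense open set, $k_2$ moves all these points and $k_2,\dots,k_b$ are regular. By the above, such a $k$ is not critical, so $\Phi(k)$ is an interior point of $\Delta$. ∎

## 6. A wall that cannot be crossed has invariant one

Throughout this section $k\in R$ is adapted to $\tau$. Taking representatives of the $w_j$ in $K$, we have $a_jw_j\in K\cap L$. Hence
$$k_j\in K\cap L,\qquad a_jw_j\omega=\omega,\qquad \operatorname{Ad}(a_j^{-1})\mathfrak u^-=w_j\mathfrak u^- .$$

The formulas $\sigma_0=o$ and $\sigma_j=w_jo$ define a solution $\sigma$ for $\gamma=1$. Indeed, (4) with $v=v_\omega$ is a lift of $\sigma$. It has no zero or pole at $x_j$, because $a_j^{-1}v_\omega$ has weight $w_j\omega$. Its order at $\infty$ is $-\sum m_j=-d$.

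The bundle $E(\mathfrak g)$ has a subbundle with fibre $\mathfrak u^-$ over $S$ and $w_j\mathfrak u^-$ over $D_j$. Let $N$ be the sheaf of sections $\eta$ of this subbundle such that $\eta_j(x_j)\in\mathfrak b$ for all $j$. By (F3), it describes the deformations of $\sigma$ as a solution.

The sheaf $N$ is locally free. A basis over $D_j$ consists of the root vectors $e_\alpha$ for $\alpha>0$ and $z_je_\alpha$ for $\alpha<0$, where $\alpha$ runs over the roots of $w_j\mathfrak u^-$. In the flat trivialization over $S$ this basis is
$$z_j^{\varepsilon_{j\alpha}}\operatorname{Ad}(a_j)e_\alpha,\qquad 0<\varepsilon_{j\alpha}<1,\tag{6}$$
where $\varepsilon_{j\alpha}$ is the fractional part of $\alpha(\mu_j)$.

**Lemma 4.** *We have $H^0(\mathbb P^1,N)=0$. If $\ell_\tau\circ\Phi\le0$ near $k$, then also $H^1(\mathbb P^1,N)=0$.*

*Proof.* For a global section $\eta$, the function $|\eta_0|^2$ is subharmonic on $\Sigma$. By (6) it tends to $0$ at every $x_j$. Hence $\eta=0$.

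Suppose $H^1(\mathbb P^1,N)\ne0$. We construct a path through $k$ along which $\ell_\tau\circ\Phi$ becomes positive.

*A polygon.* By Serre duality there is a nonzero holomorphic $1$-form with values in $N^*$. Identify the dual of $\mathfrak u^-$ with $\mathfrak u$ by the Killing form. The $1$-form is then $\phi\,dz$, where $\phi:S\to\mathfrak u$ is holomorphic and satisfies
$$\phi^-=\operatorname{Ad}(k_j)\phi^+\ \text{on }\rho_j,\qquad|\phi|=O(|z_j|^{-\varepsilon})\ \text{at }x_j,\qquad|\phi|=O(|z|^{-2})\ \text{at }\infty.$$
Here $\varepsilon=\max\varepsilon_{j\alpha}<1$, by (6).

Let $X\mapsto-X^*$ be the conjugation of $\mathfrak g$ fixing $\mathfrak k$. Choose $\psi:S\to\mathfrak k$ with
$$d\psi=\phi\,dz-\phi^*d\bar z .$$
By the estimates on $\phi$, the function $\psi$ has a limit $q_j$ at $x_j$, and a limit at infinity in each of the $b$ regions into which the rays divide a neighbourhood of infinity. Call this limit $p_j$ in the strip between $\rho_j$ and $\rho_{j+1}$, and $p_0=p_b$ in the remaining region. Integrating the jump relation along $\rho_j$ gives
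$$\psi^--q_j=\operatorname{Ad}(k_j)(\psi^+-q_j),\qquad\text{hence}\qquad p_{j-1}-q_j=\operatorname{Ad}(k_j)(p_j-q_j).\tag{7}$$

*Its area.* The alternating form $\Theta(X,X')=\langle\omega,[X,X']\rangle$ is invariant under every $k_j$. Normalize the root vectors by $e_\alpha^*=e_{-\alpha}$ and $[e_\alpha,e_{-\alpha}]=\alpha^\vee$, and write $\phi=\sum\phi_\alpha e_\alpha$ and $z=x+iy$. Since $\langle\omega,\alpha^\vee\rangle>0$ for all roots of $\mathfrak u$,
$$I:=\int_S\Theta(\phi,\phi^*)\,dx\,dy=\sum_\alpha\langle\omega,\alpha^\vee\rangle\int_S|\phi_\alpha|^2\,dx\,dy$$
is finite and positive.

We have $\psi_x=\phi-\phi^*$ and $\psi_y=i(\phi+\phi^*)$. So the exterior derivative of $\Theta(\psi,d\psi)$ is
$$2\,\Theta(\psi_x,\psi_y)\,dx\wedge dy=4i\,\Theta(\phi,\phi^*)\,dx\wedge dy .$$
Apply Stokes' theorem on $S$. Small circles around the $x_j$ and around $\infty$ contribute nothing in the limit. The boundary runs inward along the lower bank of $\rho_j$ and outward along the upper bank. On these banks write
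$$\Theta(\psi,d\psi)=\Theta(\psi-q_j,d\psi)+\Theta(q_j,d\psi).$$
The two integrals of the first term cancel by (7). What remains is
$$\sum_j\Theta(q_j,\,p_j-p_{j-1})=4iI.\tag{8}$$
The left side is the shoelace sum for the polygon $p_0q_1p_1\cdots q_bp_b$.

*The path.* For small real $t$ put
$$k_j(t)=e^{tp_{j-1}}\,k_j\,e^{-tp_j}.$$
The product of these elements is $1$, so $k(t)\in R$. By (7), $e^{t(p_{j-1}-q_j)}k_je^{-t(p_j-q_j)}=k_j$. The Campbell–Hausdorff formula therefore gives
$$e^{-tq_j}k_j(t)e^{tq_j}=\exp\Big(-\tfrac{t^2}2[q_j,p_{j-1}]+O(t^3)\Big)\;k_j\;\exp\Big(\tfrac{t^2}2[q_j,p_j]+O(t^3)\Big).$$
Apply (2) with $\chi=w_j\omega$, so that $a_j\chi=\omega$. Summing over $j$ and using (8), we get
$$\ell_\tau\big(\Phi(k(t))\big)=\frac{t^2}{4\pi i}\sum_j\Theta(q_j,p_j-p_{j-1})+O(t^3)=\frac I\pi\,t^2+O(t^3).$$
This is positive for small $t\ne0$, contrary to the hypothesis. ∎

**Lemma 5.** *If $H^0(\mathbb P^1,N)=H^1(\mathbb P^1,N)=0$ and $\mu$ lies on only one wall, then $n_\tau=1$.*

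*Proof.* Let $\gamma^n\to1$. By Lemma 1 it suffices to show that $\gamma^n$ has exactly one solution for all large $n$.

*The linear problem.* Put
$$U_j=\{|z_j|<2\},\qquad U_0=\mathbb P^1\setminus\bigcup_j\{|z_j|\le1\},\qquad A_j=U_0\cap U_j.$$
Let $C^0$ be the space of tuples $\eta=(\eta_0,\dots,\eta_b)$ of bounded holomorphic sections of $N$ over $U_0,\dots,U_b$, written in the trivializations of §3. Let $C^1$ be the space of tuples of bounded holomorphic maps $A_j\to w_j\mathfrak u^-$. Both are Banach spaces in the supremum norm. The Čech differential is
$$\delta:C^0\to C^1,\qquad(\delta\eta)_j=\eta_j-\eta_{0j},\qquad\text{where }\ \eta_{0j}=\operatorname{Ad}(z_j^{-\mu_j}a_j^{-1})\eta_0 .$$

It is injective because $H^0=0$. Because $H^1=0$ and there are no triple overlaps, every element of $C^1$ is the coboundary of some holomorphic tuple $\eta$. This tuple is automatically bounded: each boundary circle of $A_j$ lies inside $U_0$ or $U_j$, so near it one of $\eta_{0j},\eta_j$ is bounded, and hence both are. Thus $\delta$ is bijective, and it has a bounded inverse.

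*Existence.* For $\eta\in C^0$ put
$$f_0=\exp(\eta_0)o,\qquad f_j=\exp(\eta_j)w_jo.$$
Then $f_j(x_j)\in Y_{w_j}$ by (F3). These maps satisfy (3) for $\gamma^n$ exactly when $\eta_j=\gamma^n_j\cdot\eta_{0j}$ on $A_j$. Here the dot is the action of $G$ on $G/P$, read in the chart (F3). Equivalently,
$$\eta=\delta^{-1}Q_n(\eta),\qquad Q_n(\eta)_j=\gamma^n_j\cdot\eta_{0j}-\eta_{0j}.\tag{9}$$

As $g\to1$, the action of $g$ tends to the identity in $C^1$ norm on compact subsets of the chart. Also $\gamma^n_j\to1$ uniformly on $A_j$. So for large $n$ the map $Q_n$ is defined on the closed unit ball of $C^0$, and both its supremum and its Lipschitz constant there tend to $0$.

By the contraction principle, (9) has exactly one solution $\eta^n$ in this ball, and $\eta^n\to0$. The transition functions of the corresponding line subbundle of $E^{\gamma^n}(V)$ converge uniformly to those for $\sigma$. So its degree is $-d$ for large $n$, and we have a solution for $\gamma^n$.

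*Uniqueness.* Suppose that for infinitely many $n$ there is a solution $f^n$ that does not come from the unit ball. Apply Lemma 2, and let $s$ and $v$ be as in (4).

The point $a_1^{-1}[v]$ is fixed by $e(\mu_1)$, so it equals $w'o$ for some $w'$. The equation $k_1v=e^{2\pi im_1}v$ gives $\langle w'\omega,\mu_1\rangle-m_1\in\mathbb Z$. Hence $\mu$ lies on the wall of a datum
$$\tau'=(P;w',w_2,\dots,w_b;d').$$
Since $\mu$ lies on only one wall, $\ell_{\tau'}$ is proportional to $\ell_\tau$. The two functions have the same nonzero term in $\mu_2$, so they are equal. Thus $w'=w_1$ in $W/W_P$, and $[v]=a_1w_1o=o$.

It follows that $s$ is a lift of $\sigma$. In particular, $z_1^{-d}s_0$ and the $s_j$ have no zeros. So, along the subsequence, $f^n\to\sigma$ uniformly on $U_0,\dots,U_b$. By (F3), $f^n$ then comes from the unit ball of $C^0$ for large $n$. This is a contradiction. ∎

## 7. Proof of (b)

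Let $\nu\in\mathfrak A^b\setminus\Delta$. Consider the finitely many walls that meet $\mathfrak A^b$. For any two of them, $H\neq H'$, consider also the affine span of $\nu$ and $H\cap H'$. All these are proper affine subspaces, so by Lemma 3 we can choose an interior point $\mu^0$ of $\Delta$ outside them. Then the half-open segment $[\mu^0,\nu)$ lies in $(\mathfrak A^\circ)^b$, and none of its points lies on two walls.

Let $\mu$ be the point of $\Delta$ on this segment that is nearest to $\nu$, and write $\mu=\Phi(k)$. Since $\mu$ is not an interior point of $\Delta$, the point $k$ is critical. Let $\tau_\pm$ be as in Lemma 3. The functions $\ell_{\tau_\pm}$ vanish at $\mu$ but not at $\mu^0$, so they do not vanish at $\nu$. Choose $\tau\in\{\tau_+,\tau_-\}$ with $\ell_\tau(\nu)>0$, and conjugate $k$ so that it is adapted to $\tau$.

Take an open ball about $\mu$ in $(\mathfrak A^\circ)^b$ that meets no other wall, and let $O$ be the half of it where $\ell_\tau>0$. The set $\Delta\cap O$ is closed in $O$. It is also open, because $O$ contains no critical value of $\Phi$. It is not all of $O$, because it omits the points of the segment just beyond $\mu$. Hence it is empty.

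So $\ell_\tau\circ\Phi\le0$ near $k$. Lemmas 4 and 5 give $n_\tau=1$. This proves (b), and the theorem. ∎

## 8. A by-product

The same proof gives the shorter list of inequalities of [Re]. Let $\beta$ be the simple root with $\langle\omega,\beta^\vee\rangle=1$. For $r\ge1$, let $\Psi_r$ be the set of roots in which $\beta$ has coefficient $r$. The sum of these roots is $W_P$-invariant, so it equals $c_r\omega$, where $c_r=\sum_{\alpha\in\Psi_r}\alpha(\beta^\vee)$.

**Corollary.** *For $b\ge3$, the datum in (b) can be chosen so that, in addition,*
$$\sum_{j=1}^b\#\{\alpha\in\Psi_r:w_j\alpha>0\}=|\Psi_r|+c_rd\qquad\text{for all }r\ge1 .$$

*Proof.* Take the datum of §7. The grading of $\mathfrak u^-$ by the sets $-\Psi_r$ is $L$-invariant, so it splits $N=\bigoplus_r N_r$. Each $N_r$ has no cohomology, so $\deg N_r=-|\Psi_r|$ by Riemann–Roch.

On the other hand, let $s$ be a nonzero meromorphic section of $\det N_r$, and apply the residue theorem to $\partial\log|s|^2$, using the flat norm. This shows that $-\deg N_r$ is the sum of the exponents in (6) that belong to $N_r$. The exponent of the root $-w_j\alpha$ is $1-\langle w_j\alpha,\mu_j\rangle$ if $w_j\alpha>0$, and $-\langle w_j\alpha,\mu_j\rangle$ otherwise. Summing over $j$ and $\alpha\in\Psi_r$, and using $\ell_\tau(\mu)=0$, gives the formula. ∎

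For $b=3$ this is Ressayre's condition. We do not reprove the irredundancy theorem of [BK].
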